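\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wphi}{\widehat{\phi}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cH}{{\cal H}}
\def\proof{\noindent{\bf Proof: }}
\def\qed{~~{\bf QED}\medskip}

\title{Relative Entropy and Monotone Riemannian Metrics
without Integral Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lesniewski and Ruskai showed that the relative entropy associated with an
operator convex function $g$ decreases under completely positive,
trace-preserving maps, and that the Hessians of these entropies are exactly
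the monotone Riemannian metrics. We give a short proof which starts from the
definition of operator convexity. Monotonicity follows from one application
of Jensen's inequality, once Petz's contraction is completed to an isometry
whose added summand contributes $g(1)=0$. We then derive the correspondence
between operator convex functions, monotone metrics and operator monotone
functions, and the ordering of the contraction coefficients. We use no
integral representation and no Stinespring dilation, and we do not assume the
classification of monotone metrics.
\end{abstract}

\tableofcontents

\section{Introduction}

Two probability vectors with positive entries can be compared by means of
\[
H_g(p,q)=\sum_j p_j\,g(q_j/p_j),
\]
where $g$ is convex and $g(1)=0$. That this quantity decreases under a
stochastic matrix is an instance of Jensen's inequality. Its Hessian at $p=q$
is a multiple of the Fisher metric, and \v{C}encov \cite{Ce} showed that, up
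to scale, no other Riemannian metric decreases under all stochastic matrices.

In quantum theory $p$ and $q$ become invertible density matrices $P$ and $Q$.
Petz \cite{Pz1} replaced their ratio by Araki's relative modular operator
$\Delta_{Q,P}(X)=QXP^{-1}$, and so arrived at
\begin{equation}\label{Hdef}
H_g(P,Q)=\ip{P^{1/2}}{g(\Delta_{Q,P})P^{1/2}},\qquad \ip XY=\tr X^*Y .
\end{equation}
There are now many monotone metrics. Building on work of Morozova and
\v{C}encov \cite{MC}, Petz \cite{Pz2} classified them by operator monotone
functions. Lesniewski and Ruskai \cite{LR} joined the two subjects. Let $\cG$
be the set of operator convex functions on $(0,\infty)$ with $g(1)=0$, and let
$\cK$ be the set of functions $k$ on $(0,\infty)$ such that $-k$ is operator
monotone, $k(1/w)=wk(w)$ and $k(1)=1$. Write $R_P(X)=XP$ and
\[
k_g(w)=\frac{g(w)+wg(1/w)}{(w-1)^2},\qquad k_g(1)=g''(1).
\]
The following statement collects Theorems 2.8, 2.13, 2.14 and 4.2 of
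\cite{LR}, with the normalizations made explicit. The remaining terms are
defined in Sections \ref{sec:def} and \ref{sec:eta}.

\begin{theorem}[Lesniewski and Ruskai]\label{thm:main}
Let $g\in\cG$ and let $\phi$ be a stochastic map. In (b) and (d) suppose that
$g$ is not linear.
\begin{itemize}
\item[a)] $H_g[\phi(P),\phi(Q)]\le H_g(P,Q)$.
\item[b)] The Hessian of $H_g$ is the monotone Riemannian metric
\[
M_P^g(A,B)=\ip{A}{R_P^{-1}k_g(\Delta_{P,P})B}.
\]
\item[c)] The assignments $g\mapsto k_g\mapsto M^g$ are bijections between
the functions $g\in\cG$ with $wg(1/w)=g(w)$ and $g''(1)=1$, the set $\cK$,
and the normalized monotone Riemannian metrics.
\item[d)] $1\ge\eta_g^{\rm RelEnt}(\phi)\ge\eta_g^{\rm Riem}(\phi)
\ge\eta_g^{\rm geod}(\phi)$.
\end{itemize}
\end{theorem}

Part (a) is the heart of the theorem. Petz \cite{Pz1} had proved it when $-g$
is operator monotone, and when $\phi$ is the restriction to a subalgebra. He
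compared the modular operators $\Delta$ and $\Delta_0$ before and after $\phi$
by means of a map $V$ satisfying
\begin{equation}\label{petz}
V^*V\le I,\qquad V^*\Delta V\le\Delta_0 .
\end{equation}
For a subalgebra these are equalities, and Jensen's operator inequality
applies at once. For a general $\phi$ there are two obstacles. Jensen's
inequality for a contraction requires a condition on $g(0)$, a point examined
in \cite{MBP}, and the second inequality in (\ref{petz}) seems to be of use
only when $g$ is decreasing.

The proofs we know for arbitrary $g$ take one of two detours. The first is to
decompose $g$ into resolvents and quadratic terms by the L\"owner--Kraus
theory and to treat the pieces separately. This is the method of \cite{LR}
and of Hiai, Mosonyi, Petz and B\'eny \cite{HMPB}; it underlies Hiai's
variational formula \cite{Hi} and is still used in recent work \cite{CC}. The
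second, taken by Tomamichel, Colbeck and Renner \cite{TCR}, is to reduce
$\phi$ to a partial trace by a dilation. The dilated states are singular, so
$H_g$ must first be extended to the boundary, where it may be infinite. The
same step is needed if one starts from joint convexity as proved by Effros
\cite{Ef}. For $g=-\log$ there are further methods, such as Frenkel's
\cite{Fr}, but these do not treat the whole family (\ref{Hdef}).

We show that neither detour is necessary. Both inequalities in (\ref{petz})
are equalities at the one vector where $g(\Delta_0)$ is evaluated. The two
defects can therefore be put into an additional direct summand in which that
vector has eigenvalue $1$, and this summand contributes $g(1)=0$. The argument
takes a few lines, involves only invertible matrices, and is the same for all
$g$ and all $\phi$.

Section \ref{sec:mono} contains this proof of (a). In Sections
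\ref{sec:metric} and \ref{sec:corr} we prove (b) and (c) by going once around
the cycle from $g$ to a metric, from a metric to $k$, and from $k$ back to
$g$. In \cite{LR} these parts rest on the integral representation and on
Petz's classification; here the classification is proved along the way, by
adapting an argument of Yamagata \cite{Ya}. Section \ref{sec:eta} deduces (d).

\section{Relative Entropy and Riemannian Metrics}

\subsection{Definitions}\label{sec:def}

All spaces are finite dimensional, and $\cD$ denotes the invertible density
matrices of any size. We use (\ref{Hdef}) for all positive definite $P,Q$ of
the same size. The operator $\Delta_{Q,P}$ makes sense also when the sizes
differ, and then acts on rectangular matrices. In eigenbases of $Q$ and $P$ it
multiplies the entry $x_{ij}$ by $q_i/p_j$, so it is positive definite.

\begin{definition}
A {\em stochastic map} is a completely positive, trace-preserving map
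between matrix algebras, that is, $\phi(Z)=\sum_jK_jZK_j^*$ with
$\sum_jK_j^*K_j=I$. Its adjoint is $\wphi(X)=\sum_jK_j^*XK_j$.
\end{definition}
For every $P>0$ the support of $\phi(P)$ is that of $\phi(I)$. We always cut
the target space down to this support, so that $\phi(P)>0$. Maps between direct
sums of matrix algebras are included by composing with the projection onto the
diagonal blocks.

\begin{definition}
A {\em monotone Riemannian metric} assigns to each $P\in\cD$ an inner product
$M_P$ on the real space $T_P\cD$ of traceless self-adjoint matrices, smoothly
in $P$, so that for every stochastic map
\begin{equation}\label{mono}
M_{\phi(P)}[\phi(A),\phi(A)]\le M_P(A,A).
\end{equation}
It is {\em normalized} if $M_P(A,A)=\tr P^{-1}A^2$ whenever $AP=PA$.
\end{definition}

We need two standard inequalities, and recall their proofs. The Schwarz
inequality
\begin{equation}\label{schwarz}
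\wphi(X)^*\wphi(X)\le\wphi(X^*X)
\end{equation}
holds because the difference of the two sides is $\sum_jN_j^*N_j$, where
$N_j=XK_j-K_j\wphi(X)$. Jensen's inequality, due in this form to Davis
\cite{Da}, states that for $g$ operator convex, $Z>0$ and $W^*W=I$,
\begin{equation}\label{jensen}
g(W^*ZW)\le W^*g(Z)W .
\end{equation}
Indeed, the reflection $S=2WW^*-I$ satisfies $SW=W$, and
$Z'=\frac12(Z+SZS)$ satisfies $Z'W=W(W^*ZW)$. Hence
\[
g(W^*ZW)=W^*g(Z')W\le\tfrac12W^*[g(Z)+Sg(Z)S]W=W^*g(Z)W .
\]

\subsection{Monotonicity of relative entropy}\label{sec:mono}

\begin{theorem}\label{thm:dpi}
If $g\in\cG$, $\phi$ is stochastic and $P,Q>0$, then
\[
H_g[\phi(P),\phi(Q)]\le H_g(P,Q).
\]
\end{theorem}
We obtain this from a version of (\ref{jensen}) which tolerates defects,
provided that they vanish on the vector under consideration.

\begin{theorem}\label{thm:key}
Let $\Delta>0$ act on $\cH$, let $\Delta_0>0$ act on $\cH_0$, and let
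$V:\cH_0\to\cH$ be linear. Suppose that
\[
E=I-V^*V\ge0,\qquad F=\Delta_0-V^*\Delta V\ge0,\qquad E\xi=F\xi=0 .
\]
Then $\ip{\xi}{g(\Delta_0)\xi}\le\ip{V\xi}{g(\Delta)V\xi}$ for every
$g\in\cG$.
\end{theorem}
\proof For $\eps>0$ put
\[
Y=(E+\eps)^{1/2},\qquad C=Y^{-1}(F+\eps)Y^{-1}>0,\qquad
W=\frac{1}{\sqrt{1+\eps}}\begin{pmatrix}V\\ Y\end{pmatrix}.
\]
Then $W^*W=I$ and $W^*(\Delta\oplus C)W=(\Delta_0+\eps)/(1+\eps)$, so
(\ref{jensen}) gives
\[
g\Big(\frac{\Delta_0+\eps}{1+\eps}\Big)\le
\frac{V^*g(\Delta)V+Yg(C)Y}{1+\eps}.
\]
Since $Y\xi=\sqrt\eps\,\xi$ and $C\xi=\xi$, we have
$g(C)Y\xi=\sqrt\eps\,g(1)\xi=0$. Take the expectation in $\xi$ and let
$\eps\to0$. \qed

\noindent{\bf Proof of Theorem \ref{thm:dpi}: }
Let $\Delta=\Delta_{Q,P}$, $\Delta_0=\Delta_{\phi(Q),\phi(P)}$ and
$\xi=\phi(P)^{1/2}$. Following Petz, define $V(X\xi)=\wphi(X)P^{1/2}$. Then
\begin{align*}
\ip{X\xi}{E(X\xi)}&=\tr P\,[\wphi(X^*X)-\wphi(X)^*\wphi(X)],\\
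\ip{X\xi}{F(X\xi)}&=\tr Q\,[\wphi(XX^*)-\wphi(X)\wphi(X)^*].
\end{align*}
Both expressions are non-negative by (\ref{schwarz}), and both vanish at
$X=I$. Thus $E,F\ge0$ and $E\xi=F\xi=0$. Since $V\xi=P^{1/2}$, Theorem
\ref{thm:key} is the desired inequality. \qed

This proves Theorem \ref{thm:main}(a). Only (\ref{schwarz}) and $\wphi(I)=I$
were used, so the proof also covers adjoints of unital Schwarz maps. That case
is beyond the reach of a dilation, and was obtained in \cite{HMPB,Hi} from
integral representations.

Completing a contraction by its defect operator is a familiar device; see
Hansen and Pedersen \cite{HP}. The operator inequality in the proof of Theorem
\ref{thm:key} can also be read as a case of the subadditivity of operator
perspectives, which goes back to Pusz and Woronowicz \cite{PW}. Adding $\eps$
to both arguments of a perspective is standard as well \cite{HUW}. What we
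have not found elsewhere is the application to the pair of defects $(F,E)$,
whose common null vector removes every condition on $g$ at $0$ and $\infty$.

\subsection{Monotone Riemannian metrics}\label{sec:metric}

To differentiate $H_g$ we need to know that $g$ is smooth. This is classical
\cite{BS}, but it is usually deduced from the integral representation, so we
include a direct proof.

\begin{lemma}\label{lem:smooth}
An operator convex function on $(0,\infty)$ is $C^\infty$.
\end{lemma}
\proof First let $g$ be smooth and operator convex. Fix $a>0$ and write
$g(w)=g(a)+g'(a)(w-a)+(w-a)^2h(w)$. For $A>0$, a vector $v$ and small $t$, let
$Z=\left(\begin{smallmatrix}A&tv\\ tv^*&a\end{smallmatrix}\right)$, and let
$e$ be the last basis vector. Since $(Z-a)e=t(v\oplus0)$ is orthogonal to $e$,
\[
\frac{\ip{e}{g(Z)e}-g(a)}{t^2}=\ip{v\oplus0}{h(Z)(v\oplus0)}
\longrightarrow\ip{v}{h(A)v}\qquad(t\to0).
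\]
The left side is convex in $A$, so the smooth function $h$ is again operator
convex. As $h^{(j)}(a)$ is a positive multiple of $g^{(j+2)}(a)$, induction on
$m$ shows that $g^{(2m)}\ge0$ for all $m\ge1$ and all such $g$.

An arbitrary operator convex $g$ is a locally uniform limit of the smooth
operator convex functions $\int g(sw)\rho(s)\,ds$, where $\rho$ is a bump
function concentrating at $1$. Hence $g^{(2m)}\ge0$ as a distribution.
Each $g^{(2m-2)}$ is therefore a convex, and so continuous, function. \qed

\begin{theorem}\label{thm:hess}
Let $g\in\cG$, $P>0$ and $M^g_P(A,B)=\ip{A}{R_P^{-1}k_g(\Delta_{P,P})B}$. For
self-adjoint $A,B$,
\[
M_P^g(A,B)=-\frac{\partial^2}{\partial\alpha\,\partial\beta}
H_g(P+\alpha A,P+\beta B)\Big|_{\alpha=\beta=0}.
\]
On all matrices, $M^g_P$ is positive semi-definite, is smooth in $P$, and
satisfies $M_P^g(A,B)=M_P^g(B^*,A^*)$ and (\ref{mono}).
\end{theorem}
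\proof Subtracting $g'(1)(w-1)$ from $g$ changes $H_g(P,Q)$ by
$g'(1)\tr(Q-P)$, and affects neither $k_g$ nor the mixed derivative. So we may
take $g(w)=(w-1)^2h(w)$ with $h\ge0$ smooth, and then
\begin{equation}\label{kh}
k_g(w)=h(w)+h(1/w)/w .
\end{equation}
Both $H_g$ and $M^g$ are smooth, since a smooth function of a self-adjoint
matrix depends smoothly on that matrix. In an eigenbasis of $P$ we have
$M^g_P(A,B)=\sum_{ij}c_{ij}\overline{a}_{ij}b_{ij}$, where
\[
c_{ij}=\frac{h(p_i/p_j)}{p_j}+\frac{h(p_j/p_i)}{p_i}=c_{ji}\ge0 .
\]
This gives positivity and symmetry. It also gives
$M_P^g(A,A)=2\ip{A}{R_P^{-1}h(\Delta_{P,P})A}$ for self-adjoint $A$.

Because $(\Delta_{Q,P}-I)P^{1/2}=(Q-P)P^{-1/2}$,
\begin{equation}\label{twopoint}
H_g(P,Q)=\ip{Q-P}{R_P^{-1}h(\Delta_{Q,P})(Q-P)} .
\end{equation}
For self-adjoint $A,B$ it follows that
\[
H_g(P+\alpha A,P+\beta B)=\tfrac12M_P^g(\beta B-\alpha A,\beta B-\alpha A)
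+o(\alpha^2+\beta^2).
\]
This identifies the mixed derivative, and shows that
\begin{equation}\label{limit}
M_P^g(A,A)=\lim_{t\to0}\,2t^{-2}H_g(P,P+tA).
\end{equation}
Theorem \ref{thm:dpi} now yields (\ref{mono}) for self-adjoint matrices. The
general case follows because, for self-adjoint $A,B$, the symmetry gives
$M^g_P(A+iB,A+iB)=M^g_P(A,A)+M^g_P(B,B)$. \qed

We turn to the converse, which is Petz's classification \cite{Pz2}. The
devices in Steps 1 and 2 below are taken from \cite{Pz2} and from Yamagata
\cite{Ya}, who assumed monotonicity under trace non-increasing maps and added
noise. We imitate those operations with stochastic maps by adjoining a block.
We also stay within the real tangent spaces, by moving every tangent vector
off the diagonal in Step 3.

\begin{theorem}\label{thm:class}
Let $M_P$, $P\in\cD$, be positive semi-definite symmetric forms on $T_P\cD$
which satisfy (\ref{mono}). There is a unique function $k$ such that
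\[
M_P(A,A)=\ip{A}{R_P^{-1}k(\Delta_{P,P})A}\quad\hbox{and}\quad k(1/w)=wk(w).
\]
Moreover, $-k$ is operator monotone.
\end{theorem}
\proof Write $M_P(A)$ for $M_P(A,A)$. If stochastic maps carry each of two
pairs $(P,A)$ to the other, then $M$ takes the same value on both. In
particular, $M$ is unitarily invariant.

\smallskip\noindent{\em Step 1.} We extend $M$ to all $P>0$ in such a way
that, for traceless $A,A'$,
\begin{align}
M_{P+S}(A)&\le M_P(A)\qquad(S\ge0),\label{noise}\\
M_{P\oplus P'}(A\oplus A')&=M_P(A)+M_{P'}(A'),\label{add}\\
M_{\lambda P}(A)&=\lambda^{-1}M_P(A)\qquad(\lambda>0).\label{hom}
\end{align}
For $\tr P<1$ put $M_P(A)=M_{P\oplus T}(A\oplus0)$, where $T>0$ brings the
trace up to $1$. For any density matrix $\sigma$, the map on block matrices
\[
\psi(Z)=(Z_{11}\oplus0)+(\tr Z_{22})\,\sigma
\]
is stochastic; the zero block may have any size. With
$\sigma=(S\oplus T')/\tr T$ it sends $(P\oplus T,A\oplus0)$ to
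$((P+S)\oplus T',A\oplus0)$. The case $S=0$ shows that the choice of $T$ does
not matter, and the general case gives (\ref{noise}) when $\tr(P+S)<1$.

Next let $\tr(P\oplus P')\le1$, and absorb the block $T$, if there is one,
into $P'$. With $\sigma$ proportional to $0\oplus P'$, the map $\psi$ fixes
$P\oplus P'$ and sends $A\oplus tA'$ to $A\oplus0$. The quadratic polynomial
$t\mapsto M_{P\oplus P'}(A\oplus tA')$ is therefore smallest at $t=0$. So it
has no linear term, which gives (\ref{add}).

Tensoring with $I_m/m$ is undone by a partial trace. Applying this to
$P\oplus T$ and using (\ref{add}), we find
$M_P(A)=mM_{P/m}(A/m)=M_{P/m}(A)/m$ for $\tr P\le1$. Thus (\ref{hom}) holds,
whenever both sides are defined, for rational $\lambda$, and by (\ref{noise})
for all $\lambda$. Now use (\ref{hom}) to define $M_P$ for every $P>0$. The
three properties and unitary invariance persist.

\smallskip\noindent{\em Step 2.} For a rectangular matrix $X$ let
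$\widetilde X=\left(\begin{smallmatrix}0&X\\ X^*&0\end{smallmatrix}\right)$.
Put $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$k(w)=\frac12M_{\diag(w,1)}(\sigma_1)$; the formula in the theorem forces this
choice. Exchanging the two basis vectors and using (\ref{hom}) gives
$k(1/w)=wk(w)$. We claim that
\begin{equation}\label{off}
M_{Q\oplus P}(\widetilde X)=2\ip{X}{R_P^{-1}k(\Delta_{Q,P})X}.
\end{equation}
We may take $Q$ and $P$ diagonal. Conjugation by a diagonal unitary fixes
$Q\oplus P$, and can multiply any one row or column of $X$ by any phase.
Distinct entries lie in distinct rows or distinct columns, so a change of sign
shows that there are no cross terms between them. By a change of phase,
(\ref{add}) and (\ref{hom}), the entry $x_{ij}$ contributes
\[
|x_{ij}|^2M_{\diag(q_i,p_j)}(\sigma_1)=2|x_{ij}|^2k(q_i/p_j)/p_j .
\]
This proves (\ref{off}).

\smallskip\noindent{\em Step 3.} The unitary
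$\frac1{\sqrt2}\left(\begin{smallmatrix}I&I\\ I&-I\end{smallmatrix}\right)$
commutes with $P\oplus P$ and conjugates $A\oplus(-A)$ to $\widetilde A$. By
(\ref{add}) and (\ref{off}),
\[
2M_P(A)=M_{P\oplus P}(\widetilde A)=2\ip{A}{R_P^{-1}k(\Delta_{P,P})A}.
\]
Finally, let $P$ in (\ref{off}) be the $1\times1$ matrix $1$, and let $X$ be a
column vector $v$. Then $M_{Q\oplus1}(\widetilde v)=2\ip{v}{k(Q)v}$, which
decreases in $Q$ by (\ref{noise}). So $-k$ is operator monotone. \qed

\subsection{From monotone functions back to convex functions}\label{sec:corr}

If $k$ is non-increasing and $k(1/w)=wk(w)$, then
\begin{equation}\label{squeeze}
(w/w')\,k(w)\le k(w')\le k(w)\qquad(w<w').
\end{equation}
Such a $k$ is therefore continuous, and is either identically zero or
everywhere positive.

\begin{theorem}\label{thm:back}
If $k\in\cK$, then $g(w)=\frac12(w-1)^2k(w)$ belongs to $\cG$.
\end{theorem}
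\proof The function $f=1/k$ is positive, continuous and operator monotone. It
is then operator concave, by the following well-known argument \cite{HP}. For
$A,B>0$ let $C=\frac12(A+B)$ and $D=\frac12(A-B)$. The unitary of Step 3
conjugates $A\oplus B$ to
\[
\begin{pmatrix}C&D\\ D&C\end{pmatrix}\le
\begin{pmatrix}C+\eps&0\\0&C+D^2/\eps\end{pmatrix}.
\]
Applying $f$ and comparing upper left corners gives
$\frac12[f(A)+f(B)]\le f(C+\eps)$, and we let $\eps\to0$.

Completing the square now shows that
\[
2\ip{u}{g(A)u}=\max_v\,\big\{2\operatorname{Re}\ip{v}{(A-I)u}
-\ip{v}{f(A)v}\big\},
\]
which is a maximum of convex functions of $A$. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}(b) and (c): }
Let $g\in\cG$. By Theorem \ref{thm:hess}, the forms $M^g$ satisfy the
hypotheses of Theorem \ref{thm:class}, so $-k_g$ is operator monotone. If $g$
is not linear, then $k_g\not\equiv0$ by (\ref{kh}), and hence $k_g>0$ by
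(\ref{squeeze}). Thus $M^g$ is positive definite, which proves (b). We also
see that $g''(1)>0$, and that $k_g\in\cK$ when $g''(1)=1$.

A function with $wg(1/w)=g(w)$ satisfies $g=\frac12(w-1)^2k_g$. Conversely,
for $k\in\cK$ the function $g=\frac12(w-1)^2k$ has this symmetry, lies in
$\cG$ by Theorem \ref{thm:back}, and has $k_g=k$. This is the first bijection
in (c). By (b), each $k\in\cK$ then defines a monotone metric, which is
normalized since $k(1)=1$. By Theorem \ref{thm:class}, every normalized
monotone metric comes from exactly one $k\in\cK$. \qed

The map $g\mapsto k_g$ is linear, so its fibers partition $\cG$ into convex
sets. With $\hat g(w)=wg(1/w)$, a fiber consists of the functions which share
the same $g+\hat g$. If $u_i$ and $v_j$ are orthonormal eigenvectors of $Q$
and $P$, then
\[
H_g(P,Q)=\sum_{ij}|\ip{u_i}{v_j}|^2\,p_j\,g(q_i/p_j),
\]
so $H_{g+\hat g}(P,Q)=H_g(P,Q)+H_g(Q,P)$. Each fiber thus carries one
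symmetrized relative entropy, one function $k$ and one metric, as described in
\cite{LR}.

\section{Geodesic Distance and Contraction Coefficients}\label{sec:eta}

Let $g\in\cG$ be non-linear. Since $g$ is convex and $g''(1)>0$, the function
$h$ in (\ref{twopoint}) is positive, so $H_g(P,Q)>0$ for distinct
$P,Q\in\cD$.

\begin{definition}
The geodesic distance $D_g(P,Q)$ is the infimum of the lengths, in the metric
$M^g$, of the smooth paths in $\cD$ from $P$ to $Q$. The contraction
coefficients of a stochastic map $\phi$ are
\begin{align*}
\eta_g^{\rm RelEnt}(\phi)&=\sup\frac{H_g[\phi(P),\phi(Q)]}{H_g(P,Q)},\\
\eta_g^{\rm Riem}(\phi)&=\sup\frac{M^g_{\phi(P)}[\phi(A),\phi(A)]}{M^g_P(A,A)},\\
\eta_g^{\rm geod}(\phi)&=\sup\frac{D_g[\phi(P),\phi(Q)]^2}{D_g(P,Q)^2},
\end{align*}
where the suprema are over $P\ne Q$ in $\cD$ and non-zero $A\in T_P\cD$.
\end{definition}

The remaining step is the same as in \cite{LR}.

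\medskip\noindent{\bf Proof of Theorem \ref{thm:main}(d): }
The first inequality is Theorem \ref{thm:dpi}. By (\ref{limit}), each ratio in
the definition of $\eta_g^{\rm Riem}$ is the limit as $t\to0$ of the ratios of
relative entropies at $(P,P+tA)$. This gives the second inequality. Finally,
$\phi$ takes a path from $P$ to $Q$ to a path from $\phi(P)$ to $\phi(Q)$, and
multiplies its length by at most $\eta_g^{\rm Riem}(\phi)^{1/2}$. This gives
the third, and shows in particular that $D_g$ decreases under $\phi$. \qed

\end{document}
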